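\documentclass{lmcs}

\usepackage{amssymb}
\usepackage{array}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\FL}{\mathsf{FL}}
\newcommand{\FLe}{\mathsf{FL}_{=}}
\newcommand{\AF}{\mathsf{AF}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\EP}{\exists^{+}}
\newcommand{\qr}{\operatorname{qr}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sel}{\operatorname{sel}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\stay}{{\circ}}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\begin{document}

\title[Homomorphism preservation with equality and counting]
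{Homomorphism preservation for the fluted fragment with equality and counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper strengthens Ding's equirank homomorphism preservation theorem for
the equality-free fluted fragment, both in scope and in the size of the
equivalent.  We first show that the theorem survives the addition of equality,
arbitrary unary generalised quantifiers and infinitary connectives.  The same
proof applies to full first-order logic, and so extends Rossman's equirank
theorem to all unary quantifiers.  We then obtain the corresponding theorem
for the adjacent fragment.  Finally, we show that a homomorphism-preserved
fluted sentence with equality and threshold counting is equivalent to a
disjunction of prunings of its own syntax tree.  This reduces the size of the
equivalent from a tower of exponentials to a single exponential, and gives an
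optimal linear bound on minimal models.  Each result is valid for arbitrary
structures and for finite structures.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

In the fluted fragment $\FL$, the quantifier at depth $m$ binds $x_m$, and an
atom at that depth must take a suffix of $x_1,\ldots,x_m$ as its arguments.
Equality can be admitted under the same rule, and counting quantifiers can be
used in place of the ordinary ones.  For instance,
\[
  \forall x_1\bigl(P(x_1)\to
     \exists^{\geq3}x_2\,(R(x_1,x_2)\wedge x_1\neq x_2)\bigr)
\]
is a fluted sentence with equality and counting.  The fragment goes back to
Quine~\cite{Quine1969} and Purdy~\cite{Purdy1996}.  Its satisfiability problem
is decidable but non-elementary~\cite{PST2019}, and it remains decidable with
counting~\cite{PrattHartmann2021}.  Bednarczyk, Kojelis, and Pratt-Hartmann
introduced the larger adjacent fragment $\AF$, which also subsumes
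two-variable logic, and showed that it is maximal among the decidable
fragments defined by restricting argument sequences~\cite{BKP}.

A homomorphism preservation theorem states that the sentences of a logic that
are preserved under homomorphisms have existential-positive equivalents.  It
is \emph{equirank} if the quantifier rank need not grow.  For first-order
logic, Rossman proved the equirank theorem over all structures and a version
with increased rank over finite structures~\cite{Rossman2008}.  He later gave
an equirank theorem over finite structures, which also controls the number of
variables~\cite{Rossman2025}.  Gr\"adel and Rosen treated two-variable
logic~\cite{GradelRosen1999}.  In the presence of counting, Abramsky and
Reggio proved equi-resource theorems for graded modal
logic~\cite{AbramskyReggio2024}, and Wa\l\k{e}ga and Cuenca Grau gave another
proof for all classes of finite Kripke models that are invariant under bounded
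unravelling~\cite{WalegaCuencaGrau2026}.

The closest earlier result is due to Ding~\cite{Ding2026}: a
homomorphism-preserved sentence of equality-free $\FL$ has an
existential-positive fluted equivalent of no greater rank, over all structures
and over finite structures.  The proof compares a structure with disjoint
copies of a canonical forest.  As noted there, this comparison breaks down
with equality, and it does not respect cardinalities either.  Moreover, the
equivalent is a disjunction over rank-bounded types, so the resulting size
bound is a tower of exponentials whose height grows with the rank.  For
first-order logic a non-elementary increase in size cannot be
avoided~\cite{Rossman2008}.

We prove three results.  First, the equirank theorem holds for $\FL$, for its
version $\FLe$ with equality, and for first-order logic $\FO$, even if the
given sentence uses arbitrary unary generalised quantifiers and infinitary
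connectives (Theorem~\ref{thm:main}).  The equivalent is a finite sentence of
the underlying fragment.  This covers threshold, modular, majority and
cardinality quantifiers.  We know of no earlier proof for $\FO$ in this
generality.  Second, the same holds for $\AF$ (Theorem~\ref{thm:adjacent}).
Third, a homomorphism-preserved fluted sentence $\varphi$ with equality and
threshold counting is equivalent to a disjunction of primitive-positive
sentences that have the quantifier tree of $\varphi$ and use only relational
atoms of $\varphi$, in their original places (Theorem~\ref{thm:pruning}).  The
equivalent has size $2^{O(|\varphi|)}$, and minimal models need at most one
element for each existential quantifier.

The first two proofs use a parity construction in the tradition of Cai,
F\"urer, and Immerman~\cite{CFI1992}, analysed by bijections as in Hella's
game~\cite{Hella1996}.  The idea of using such a construction for homomorphism
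preservation is Rossman's~\cite{Rossman2025}, who applies it to minimal cores.
Ours is built over the unravelling of an arbitrary structure.  The new step is
a selection lemma, which maps the odd structure directly back to that
unravelling.  Hence we need not know in advance that minimal models exist.
The unravelling itself is a variant of Ding's canonical forest and of the
Ehrenfeucht--Fra\"iss\'e comonad~\cite{AbramskyShah2021}, and the parity
conditions used for $\AF$ resemble Roberson's
oddomorphisms~\cite{Roberson2022}.  The third proof combines Ding's notions of
active suffix and reset with a choice of witnesses in the style of modal
selective filtration.  Table~\ref{tab:results} compares the results with
earlier work.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{@{}L{0.2\textwidth}L{0.3\textwidth}L{0.42\textwidth}@{}}
\toprule
\textbf{Topic} & \textbf{Earlier result} & \textbf{This paper}\\
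\midrule
Fluted fragment
 & Equirank, without equality or counting~\cite{Ding2026}
 & Equirank, with equality and all unary quantifiers
   (Theorem~\ref{thm:main})\\
First-order logic
 & Equirank~\cite{Rossman2008,Rossman2025}
 & Equirank, with all unary quantifiers (Theorem~\ref{thm:main})\\
Adjacent fragment
 & Two-variable and fluted cases~\cite{GradelRosen1999,Ding2026}
 & Equirank, with equality and all unary quantifiers
   (Theorem~\ref{thm:adjacent})\\
Size of the fluted equivalent
 & Tower, from the proof in~\cite{Ding2026}
 & $2^{O(|\varphi|)}$, with minimal models of linear size
   (Theorem~\ref{thm:pruning})\\
\bottomrule
\end{tabular}
\caption{Homomorphism preservation for the fluted fragment and its extensions.}
\label{tab:results}
\end{table}

\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} defines the logics.  Section~\ref{sec:hpt} constructs
the parity companions of a structure, proves the selection lemma, and derives
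the equirank theorem.  Section~\ref{sec:adjacent} handles the adjacent
fragment by rooting its minimal models.  Section~\ref{sec:size} proves the
pruning theorem and the accompanying lower bounds.

\section{Preliminaries}\label{sec:prelim}

We present the four logics in a common format, and then recall canonical
structures and fix notation for parity arguments.

\subsection{Fragments and unary quantifiers}

The signature $\sigma$ is finite and relational, with positive arities, and
domains are non-empty.  The domain of $\A$ is $A$.  A \emph{fact} of $\A$ is
an expression $R(\bar a)$ with $\bar a\in R^{\A}$.  We write $\A\to\B$ if
there is a homomorphism from $\A$ to $\B$.  Throughout, $\K$ is either the
class of all $\sigma$-structures or the class of finite ones, and
preservation, entailment and equivalence are understood relative to $\K$.

For $\Lg\in\{\FL,\FLe,\AF,\FO\}$ and $m\geq0$, the finite set $\At_{\Lg}[m]$
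of atoms in the variables $x_1,\ldots,x_m$ is as follows.
\begin{itemize}
\item For $\FL$, it consists of the atoms $R(x_{m-r+1},\ldots,x_m)$ with
$R\in\sigma$ of arity $r\leq m$.
\item For $\FLe$, it also contains $x_{m-1}=x_m$ when $m\geq2$.
\item For $\AF$, it consists of the atoms $R(x_{f(1)},\ldots,x_{f(r)})$,
including equalities, with $|f(i+1)-f(i)|\leq1$ for all $i<r$.
\item For $\FO$, it consists of all atoms, including equalities.
\end{itemize}
A \emph{unary quantifier} is an isomorphism-closed class $Q$ of structures
$(D;D_1,\ldots,D_k)$ with $D_i\subseteq D$, for some fixed $k$.  The levels
$\Lg^{\sharp}[m]$ are generated simultaneously by the following rules.
\begin{itemize}
\item $\Lg^{\sharp}[m]$ contains $\top$, $\bot$ and $\At_{\Lg}[m]$.  It is
closed under negation and under conjunctions and disjunctions of arbitrary
sets of formulas.
\item If $\theta_1,\ldots,\theta_k\in\Lg^{\sharp}[m+1]$ and $Q$ is a unary
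quantifier, then $Qx_{m+1}(\theta_1,\ldots,\theta_k)\in\Lg^{\sharp}[m]$.
\item For $\AF$ and $\FO$ only,
$\Lg^{\sharp}[m]\subseteq\Lg^{\sharp}[m+1]$.
\end{itemize}
A formula of level $m$ is evaluated at a tuple $\bar a\in A^m$.  The formula
$Qx_{m+1}(\theta_1,\ldots,\theta_k)$ holds at $\bar a$ if
$(A;D_1,\ldots,D_k)\in Q$, where $D_i=\{b\mid\A\models\theta_i[\bar ab]\}$.
The rank $\qr$ is the supremum of the nesting depths of quantifiers, and we
consider only formulas of finite rank.  Sentences are the formulas of level
$0$.  Allowing only finite connectives and $\exists,\forall$ gives the usual
fragments.  Every first-order sentence can be put in this format for $\FO$ by
renaming variables, without changing its rank.

The existential-positive fragment $\EP\Lg$ consists of the finite formulas
built from atoms, $\top$ and $\bot$ by $\wedge$, $\vee$ and $\exists$.  Its
sentences are preserved under homomorphisms.  Those that avoid $\vee$ and
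$\bot$ are \emph{primitive positive}.

\subsection{Canonical structures and parity}

A primitive-positive sentence $\rho$ has a finite \emph{canonical structure}
$\C_\rho$.  Its elements are the quantifier occurrences of $\rho$, identified
as the equality atoms require, and its facts are given by the relational
atoms.  If there are no quantifiers, we take a single element.  Then
$\B\models\rho$ if and only if $\C_\rho\to\B$~\cite{ChandraMerlin1977}.

For finite sets we write $+$ for symmetric difference.  If $f:Z\to Z'$ is a
map and $\nu\subseteq Z$ is finite, let $f_*\nu$ be the set of elements of
$Z'$ that have an odd number of preimages in $\nu$.  The operation $f_*$ is
additive and satisfies $(f'\circ f)_*=f'_*\circ f_*$.  For every
$Y\subseteq Z'$,
\begin{equation}\label{eq:parity}
  |f_*\nu\cap Y|\equiv|\nu\cap f^{-1}(Y)|\pmod 2 .
\end{equation}
In particular, $|f_*\nu|$ and $|\nu|$ have the same parity.  We write $\pr_i$
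for the projection of a tuple to its entry with index $i$.

\section{Homomorphism preservation with equality and counting}\label{sec:hpt}

Fix a logic $\Lg$, a structure $\A$ and an integer $n\geq1$.  We construct an
unravelling $\U$ of $\A$ and two companions $\X_0,\X_1$.  For $\Lg\neq\AF$
they form a chain
\begin{equation}\label{eq:chain}
   \A\longrightarrow\X_0\equiv_n\X_1\longrightarrow\U ,
\end{equation}
where $\equiv_n$ denotes agreement on all $\Lg^{\sharp}$-sentences of rank at
most $n$.  All these structures are finite if $\A$ is.  The preservation
theorem follows because $\U$ maps to every model of a positive characteristic
sentence of $\A$.

\subsection{Unravellings and characteristic sentences}

We regard tuples over $A$ as words.  Write $u\sqsubseteq w$ if $u$ is a prefix
of $w$, and $w_{\leq i}$ for the prefix of length $i$.  For a non-empty word
$w$, let $\pi(w)$ be its last letter; we say that $w$ \emph{lies over}
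$\pi(w)$.  The \emph{normal form} $[w]$ depends on the logic.
\begin{itemize}
\item For $\FL$, it is $w$.
\item For $\FLe$, delete the last letter for as long as it equals the letter
before it.
\item For $\AF$, delete every letter that equals the letter before it.
\item For $\FO$, take the prefix that ends at the first occurrence of
$\pi(w)$.
\end{itemize}
In each case $[w]$ lies over $\pi(w)$.  For $w\in A^m$, put
$\widehat w:=([w_{\leq1}],\ldots,[w_{\leq m}])$.  By inspection of the four
cases,
\begin{equation}\label{eq:equality}
 \text{an equality atom in $\At_{\Lg}[m]$ holds of $w$ if and only if it
 holds of $\widehat w$.}
\end{equation}

\begin{defi}[Unravelling]
The structure $\U$ has domain $U:=\{[w]\mid w\in A^m,\ 1\leq m\leq n\}$.
Whenever $m\leq n$ and a relational atom of $\At_{\Lg}[m]$ holds of
$w\in A^m$ in $\A$, that atom holds of $\widehat w$ in $\U$.  There are no
other facts.  Let $U_a$ be the set of words in $U$ that lie over $a$.  For a
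fact $e=R(a_1,\ldots,a_r)$ of $\A$, the set of its \emph{lifts} is
\[
  \Lambda_e:=R^{\U}\cap(U_{a_1}\times\cdots\times U_{a_r}).
\]
\end{defi}

The characteristic formulas are those of~\cite{Ding2026}, with the atoms of
$\Lg$ in place of the fluted atoms.  For $w\in A^m$ with $m\leq n$, let
$\chi_w$ be the conjunction of the set consisting of the atoms of
$\At_{\Lg}[m]$ true of $w$ and, if $m<n$, the formulas
$\exists x_{m+1}\chi_{wb}$ for $b\in A$.  By downward induction on $m$, only
finitely many formulas $\chi_w$ arise as $\A$ and $w$ vary, and
$\A\models\chi_w[w]$.  Put $\Theta_{\A}:=\chi_\epsilon$.  This is a
primitive-positive $\Lg$-sentence of rank at most $n$ that is true in $\A$.

\begin{lem}\label{lem:theta}
Let $\Lg\neq\AF$.  If $\B\models\Theta_{\A}$, then $\U\to\B$.
\end{lem}

\begin{proof}
By recursion on the length of $w$, choose $h(w)\in B$ with
$\B\models\chi_w[h(w_{\leq1}),\ldots,h(w)]$.  The word $[w]$ is a prefix of
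$w$, and the equality conjuncts give $h(w)=h([w])$.  The relational conjuncts
then show that the restriction of $h$ to $U$ preserves every fact.
\end{proof}

\subsection{The parity companions}

\begin{defi}[Parity companions]
For $\delta\in\{0,1\}$, the structure $\X_\delta$ has domain
\[
 X_\delta:=\{(a,\mu)\mid a\in A,\ \mu\subseteq U_a\text{ finite},\
             |\mu|\equiv\delta\ (\mathrm{mod}\ 2)\}.
\]
A tuple $((a_1,\mu_1),\ldots,(a_r,\mu_r))$ belongs to $R^{\X_\delta}$ if
$e=R(a_1,\ldots,a_r)$ is a fact of $\A$ and there is a finite set
$\nu\subseteq\Lambda_e$, called a \emph{witness}, with $(\pr_i)_*\nu=\mu_i$
for all $i$.
\end{defi}

The map $a\mapsto(a,\varnothing)$ is a homomorphism $\A\to\X_0$, since the
empty set is a witness.  The first projection is a homomorphism
$\X_\delta\to\A$.

\begin{exa}
Let $\Lg=\FO$ and $n=2$, and let $\A$ be an undirected triangle.  Then $\U$
consists of three paths with three vertices each.  Apart from three isolated
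vertices in each companion, $\X_0$ is a triangle together with three disjoint
edges, and $\X_1$ is a copy of $\U$.  The companions have the same degree
sequence, but only $\X_0$ contains a triangle.
\end{exa}

\begin{lem}[Translation lemma]\label{lem:translation}
For each of the four logics, $\X_0\equiv_n\X_1$.
\end{lem}

\begin{proof}
Let $\bar u=((a_1,\mu_1),\ldots,(a_m,\mu_m))\in X_0^m$ with $m\leq n$, and put
$w:=a_1\cdots a_m$.  Let $\bar u^+\in X_1^m$ have $i$-th entry
$(a_i,\mu_i+\{[w_{\leq i}]\})$.  We show, by induction on the formation of
$\theta\in\Lg^{\sharp}[m]$ with $\qr(\theta)\leq n-m$, that
\[
  \X_0\models\theta[\bar u]\quad\Longleftrightarrow\quad
  \X_1\models\theta[\bar u^+].
\]

An atom that fails of $w$ in $\A$ fails on both sides.  Suppose that it holds
of $w$.  If it is an equality $x_i=x_j$, then \eqref{eq:equality} shows that
the same word is added to $\mu_i$ and to $\mu_j$, so its truth value is
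unchanged.  If it is relational, its values at $w$ and at $\widehat w$ are a
fact $e$ of $\A$ and a lift $t\in\Lambda_e$.  Then $\nu$ is a witness for the
atom at $\bar u$ if and only if $\nu+\{t\}$ is a witness at $\bar u^+$.

The connectives are immediate.  The rule that raises the level is covered
because $\bar u\mapsto\bar u^+$ commutes with taking prefixes.  Finally, let
$\theta=Qx_{m+1}(\theta_1,\ldots,\theta_k)$, so that $m<n$.  The map
\[
  \beta(b,\mu):=(b,\mu+\{[wb]\})
\]
is a bijection from $X_0$ to $X_1$, and $(\bar uv)^+=\bar u^+\beta(v)$ for
every $v\in X_0$.  By the induction hypothesis, $\beta$ carries the set
defined by each $\theta_i$ over $\bar u$ onto the set defined by $\theta_i$
over $\bar u^+$.  Since $Q$ is closed under isomorphism, $\theta$ has the same
value on both sides.
\end{proof}

\subsection{The selection lemma}

We now choose one word from each odd set $\mu$ in such a way that facts are
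preserved.  Let $\Lg\neq\AF$.  The \emph{grade} $g(p)$ of $p\in U$ is its
length for $\FL$, its number of maximal blocks of equal letters for $\FLe$,
and $0$ for $\FO$.

\begin{lem}\label{lem:grades}
Let $\Lg\neq\AF$.
\begin{enumerate}
\item[(i)] No word of $U_a$ is a proper prefix of a word of $U_a$ of the same
grade.
\item[(ii)] The entries of any lift are pairwise comparable under
$\sqsubseteq$.  For each fact $e=R(a_1,\ldots,a_r)$ there are integers
$d_1,\ldots,d_r$ such that $g(t_i)=g(t_1)+d_i$ for all $t\in\Lambda_e$ and all
$i$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear for $\FL$.  For $\FLe$, the last block of a normal form has
length one, so its proper prefixes have fewer blocks.  For $\FO$, a word of
$U_a$ contains $a$ only in its last position.

For (ii), the entries of $\widehat w$ are prefixes of $w$.  Take $d_i=i-1$ for
$\FL$ and $d_i=0$ for $\FO$.  For $\FLe$, let $d_i$ be the number of indices
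$j<i$ with $a_j\neq a_{j+1}$.
\end{proof}

Fix a linear order on $A$.  For a finite set $\lambda$ of words with
$|\lambda|$ odd, define $\sel(\lambda)$ by the following \emph{descent}.
Start with $u=\epsilon$.  While there is a letter $b$ such that an odd number
of words of $\lambda$ have the prefix $ub$, replace $u$ by $ub$ for the least
such $b$.  The final value of $u$ is $\sel(\lambda)$.  At every stage an odd
number of words of $\lambda$ have the prefix $u$.  At the end an even number
of them extend $u$ properly.  Hence $\sel(\lambda)\in\lambda$.

\begin{lem}[Selection lemma]\label{lem:selection}
If $\Lg\neq\AF$, then $\X_1\to\U$.
\end{lem}

\begin{proof}
For $(a,\mu)\in X_1$, take the least grade that occurs an odd number of times
in $\mu$, and let $\mu'$ consist of the words of $\mu$ of that grade.  We show
that $(a,\mu)\mapsto\sel(\mu')$ is a homomorphism.

Let $\nu\subseteq\Lambda_e$ witness a fact
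$R((a_1,\mu_1),\ldots,(a_r,\mu_r))$ of $\X_1$.  Then $|\nu|$ is odd.  Put
$\nu^j:=\{t\in\nu\mid g(t_1)=j\}$.  By Lemma~\ref{lem:grades}(ii),
$(\pr_i)_*\nu^j$ is the set of words of $\mu_i$ of grade $j+d_i$.  So, for the
least $j$ with $|\nu^j|$ odd,
\[
   \mu_i'=(\pr_i)_*\nu^j\qquad(1\leq i\leq r).
\]
Let $\ell(t)$ be the longest entry of a lift $t$, and put
$\lambda:=\ell_*\nu^j$.  Since $\sel(\lambda)\in\lambda$, there is $t\in\nu^j$
with $\ell(t)=\sel(\lambda)$.  It suffices to prove that $\sel(\mu_i')=t_i$
for every $i$.

Let $u$ be a proper prefix of $t_i$, and let $b\in A$.  We claim that, for
every $t'\in\nu^j$,
\[
   ub\sqsubseteq t'_i\quad\Longleftrightarrow\quad ub\sqsubseteq\ell(t').
\]
The forward direction holds because $t'_i\sqsubseteq\ell(t')$.  Conversely, if
$ub\sqsubseteq\ell(t')$, then $ub$ and $t'_i$ are comparable.  If $t'_i$ were
a proper prefix of $ub$, it would be a proper prefix of $t_i$, contrary to
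Lemma~\ref{lem:grades}(i).  This proves the claim.

By the claim and \eqref{eq:parity}, the numbers of words with prefix $ub$ in
$\mu'_i$ and in $\lambda$ have the same parity.  The two descents therefore
append the same letter at each proper prefix of $t_i$.  The descent for
$\lambda$ passes through $t_i$, so the descent for $\mu_i'$ reaches $t_i$.  It
stops there, because by Lemma~\ref{lem:grades}(i) no word of $\mu_i'$ extends
$t_i$ properly.
\end{proof}

\subsection{Proof of the preservation theorem}

The chain \eqref{eq:chain} is now complete.

\begin{thm}[Equirank preservation with unary quantifiers]\label{thm:main}
Let $\Lg\in\{\FL,\FLe,\FO\}$, and let $\varphi$ be an $\Lg^{\sharp}$-sentence
of finite rank $n$.  Over all structures, and likewise over finite structures,
the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\varphi$ is preserved under homomorphisms;
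\item[(ii)] $\varphi$ is equivalent to a finite disjunction of
primitive-positive $\Lg$-sentences of rank at most $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Only (i)$\Rightarrow$(ii) needs proof.  A sentence of rank $0$ is equivalent
to $\top$ or to the empty disjunction, so let $n\geq1$.  Let $\psi$ be the
disjunction of the finitely many sentences $\Theta_{\A}$ with $\A\in\K$ and
$\A\models\varphi$.  Since $\A\models\Theta_{\A}$, the sentence $\varphi$
entails $\psi$.

Conversely, let $\B\in\K$ satisfy one of these sentences $\Theta_{\A}$.  The
companions of $\A$ belong to $\K$.  From $\A\to\X_0$ we get
$\X_0\models\varphi$, and Lemma~\ref{lem:translation} gives
$\X_1\models\varphi$.  By Lemmas~\ref{lem:selection} and~\ref{lem:theta},
$\X_1\to\U\to\B$.  Hence $\B\models\varphi$.
\end{proof}

\begin{rem}[The hypotheses are needed]\label{rem:sharp}
The existence of a closed directed $R$-walk is preserved under homomorphisms.
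It has no existential-positive definition, since a directed cycle of length
$k$ receives no homomorphism from a smaller structure with this property.  Yet
it is expressed by one \emph{binary} generalised quantifier applied to
$R(x_1,x_2)$.  Over finite structures it is also expressed by a fluted
conjunction of \emph{infinite} rank, asserting that there are walks of every
length.

Equality cannot be removed from the conclusion for $\FLe$.  The sentence
$\exists x_1\exists x_2(x_1=x_2\wedge R(x_1,x_2))$ asserts that there is a
loop, whereas a loop and a directed $2$-cycle satisfy the same
$\EP\FL$-sentences.

Finally, the theorem does not hold for every restriction on argument
sequences.  Allow only relational atoms with strictly increasing variable
indices.  The sentence
\[
 \exists x_1\exists x_2\bigl(R(x_1,x_2)\wedge
     \forall x_3(R(x_1,x_3)\to R(x_2,x_3))\bigr)
\]
obeys this rule and also asserts that there is a loop: take $x_3=x_2$ in one
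direction and $x_1=x_2$ in the other.  But an existential-positive sentence
that obeys the rule and holds in a loop holds in every sufficiently large
loop-free complete graph.
\end{rem}

\section{The adjacent fragment}\label{sec:adjacent}

An adjacent atom can move both up and down a branch of $\U$, so the grading
argument does not apply.  Instead, we use Theorem~\ref{thm:main} for $\FO$ to
obtain minimal models, and then follow Rossman~\cite{Rossman2025} in applying
the parity construction to them.  Minimality yields a section of the odd
companion.  The main task is to turn that section into an order of
quantification that respects adjacency.

\subsection{Sections and edge sets}

Let $\M$ be a finite structure, and form $\U$ and $\X_1$ from $\M$ for
$\Lg=\AF$ and some $n\geq1$.  A \emph{section} is a homomorphism $\M\to\X_1$
of the form $a\mapsto(a,\mu_a)$.  Until the end of the proof of
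Lemma~\ref{lem:rooting}, assume that a section is given.

The set $U$ consists of the non-empty words of length at most $n$ with no two
consecutive letters equal.  It is a rooted forest, in which the parent of a
word is obtained by deleting its last letter.  Each word has at most one child
over any given letter.

Take the argument tuple of a fact of $\M$ and delete every entry that equals
the entry before it.  A factor $(c_0,\ldots,c_k)$ of the result is called a
\emph{trace}.  A \emph{lift} of this trace is a tuple $(p_0,\ldots,p_k)$ of
pairwise comparable words $p_i\in U_{c_i}$ in which consecutive entries are
neighbours in the forest $U$.  By the definition of $\U$, every lift of the
fact projects to a lift of the trace.  Pushing a witness forward along this
projection, we obtain for each trace a set $\nu$ of its lifts with
\begin{equation}\label{eq:trace}
   (\pr_i)_*\nu=\mu_{c_i}\qquad(0\leq i\leq k).
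\end{equation}

Let $\Gamma$ be the undirected graph on $M$ whose edges are the traces
$(a,b)$.  For each such edge, \eqref{eq:trace} gives a set $E_{ab}$ of edges
of $U$ between $U_a$ and $U_b$ whose vertices of odd degree are exactly the
words of $\mu_a\cup\mu_b$.  This property determines $E_{ab}$, because a
non-empty set of edges in a finite forest has a vertex of degree one.  Note
that $E_{ab}\neq\varnothing$.  For a subgraph $H$ of $\Gamma$, let $E_H$ be
the union of the sets $E_{ab}$ over the edges $ab$ of $H$.  A \emph{turn at
$c$} is a trace $(b,c,d)$ with $b\neq d$.

\begin{lem}\label{lem:edges}
The edge sets have the following properties.
\begin{enumerate}
\item[(i)] If $(b,c,d)$ is a turn and $p\in\mu_c$, then $p$ has a parent,
which lies over $b$ or $d$, and the edge to that parent belongs to
$E_{bc}\cup E_{cd}$.
\item[(ii)] Let $H$ be a subgraph of $\Gamma$, and let $q$ be a longest word
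in a component of $(U,E_H)$ that contains an edge.  If $q$ lies over $c$, then
$q\in\mu_c$, the vertex $c$ has exactly one neighbour in $H$, and the parent
of $q$ lies over that neighbour.
\item[(iii)] $\Gamma$ is a forest.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In a lift $(p_0,p_1,p_2)$ of the turn, $p_0$ and $p_2$ are distinct
comparable neighbours of $p_1$.  So one is its parent and the other is a
child, and the lift is determined by $p_1$.  The set $\nu$ of \eqref{eq:trace}
therefore contains exactly one lift for each $p_1\in\mu_c$.  No cancellation
occurs when $\nu$ is projected to its first two or last two entries, and these
projections are $E_{bc}$ and $E_{cd}$.

(ii) The only edge of $E_H$ at $q$ is the edge to its parent.  Thus $q$ has
degree one in some $E_{bc}$, and $q\in\mu_c$.  For any edge $cd$ of $H$, the
word $q$ then meets an edge of $E_{cd}$, which forces $d=b$.

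(iii) If $H$ were a cycle, then $E_H$ would be non-empty, and (ii) would give
a vertex of degree one in $H$.
\end{proof}

Call an oriented edge $(c,f)$ of $\Gamma$ \emph{lateral} if there is a turn
$(b,c,d)$ with $f\notin\{b,d\}$.  By Lemma~\ref{lem:edges}(i), no word of
$\mu_c$ then has a parent over $f$.  Let $B(c,f)$ be the component of $f$
after the edge $cf$ is deleted from $\Gamma$.

\begin{lem}\label{lem:lateral}
Let $(c,f)$ be lateral, let $p\in\mu_c$, and let $c=y_0,f=y_1,\ldots,y_k$ be a
path in $\Gamma$.  Then some $q\in\mu_{y_k}$ has its parent over $y_{k-1}$ and
satisfies $|q|\geq|p|+k$.
\end{lem}

\begin{proof}
Let $H$ be the path.  The component of $p$ in $(U,E_H)$ contains an edge of
$E_{cf}$.  The word $p$ has no parent over $f$, so all words of this component
extend $p$.  Let $q$ be a longest one.  By Lemma~\ref{lem:edges}(ii), either
$q\in\mu_c$ has its parent over $f$, or $q\in\mu_{y_k}$ has its parent over
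$y_{k-1}$.  The first case is impossible.  The path from $p$ down to $q$
projects to a walk from $y_0$ to $y_k$ in $H$, so it has at least $k$ edges.
\end{proof}

\subsection{The rooting lemma}

\begin{lem}[Rooting lemma]\label{lem:rooting}
The forest $\Gamma$ can be rooted so that each branch has at most $n$ vertices
and the entries of each fact of $\M$ lie on a single branch.
\end{lem}

\begin{proof}
We treat each component $T$ of $\Gamma$ separately.  We first find a subtree
of possible roots and choose one of them.  We then check the depth and the
facts.

\paragraph{A central subtree.}
Let $(c,f)$ and $(c',f')$ be lateral edges of $T$.  We cannot have both
$c'\in B(c,f)$ and $c\in B(c',f')$.  Otherwise the path from $c$ to $c'$ would
begin with $c,f$ and end with $f',c'$, and Lemma~\ref{lem:lateral} would give
a word of $\mu_{c'}$ with its parent over $f'$.  Hence the subtrees
$T\setminus B(c,f)$, for lateral $(c,f)$, intersect pairwise.  By the Helly
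property of subtrees, their intersection $T_0$ is a non-empty subtree.  (If
there are no lateral edges, put $T_0:=T$.)  For an edge $cf$ with $c\in T_0$,
\begin{equation}\label{eq:central}
  f\notin T_0\quad\Longleftrightarrow\quad(c,f)\text{ is lateral},
\end{equation}
because the only edge leaving a set $B(c',f')$ is $c'f'$.

\paragraph{The root.}
Consider the graph whose vertices are the words over $T_0$ and whose edge set
is $E_{T_0}$.  For a component $Z$ and an edge $bc$ of $T_0$, both
$|Z\cap\mu_b|$ and $|Z\cap\mu_c|$ have the parity of the number of edges of
$E_{bc}$ in $Z$.  Since $T_0$ is connected and each $|\mu_c|$ is odd, there is
a component $Z$ with $|Z\cap\mu_c|$ odd for every $c\in T_0$.  Let $p$ be its
shortest word, and root $T$ at $a:=\pi(p)$.

We have $p\in\mu_a$.  This is clear if $Z=\{p\}$.  Otherwise $p$ meets an edge
of some $E_{ab}\subseteq E_{T_0}$.  This must be the edge to the child $pb$,
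so $p$ has degree one in $E_{ab}$.

There is no turn at $a$.  Otherwise, by Lemma~\ref{lem:edges}(i), the edge
from $p$ to its parent would belong to some $E_{ab}$.  Then $(a,b)$ is not
lateral, so $b\in T_0$ by \eqref{eq:central}, and the parent would lie in $Z$.
Now let $(b,c,d)$ be any turn in $T$.  Then $c\neq a$, so $c$ has a parent $f$
in $T$.  Since $a\in T_0\cap B(c,f)$, the edge $(c,f)$ is not lateral.  Thus
\begin{equation}\label{eq:turn}
 \text{for every turn $(b,c,d)$ in $T$, the parent of $c$ is $b$ or $d$.}
\end{equation}

\paragraph{Depth.}
For $c\in T_0$, the component $Z$ contains some $q\in\mu_c$.  The path from
$p$ down to $q$ projects to a walk from $a$ to $c$, so
$|q|\geq1+\operatorname{dist}(a,c)$.  For $y\in T\setminus T_0$, the path from
$a$ to $y$ leaves $T_0$ along a lateral edge $(c,f)$.  Applying
Lemma~\ref{lem:lateral} to the word $q$ just found for $c$ gives a word of
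length at least $1+\operatorname{dist}(a,y)$.  All words have length at most
$n$, which proves the depth bound.

\paragraph{Facts.}
Suppose that the entries of a fact in $T$ do not lie on one branch.  They form
a subtree, so they include two children of some vertex $c$.  Take a shortest
trace $(b,c_1,\ldots,c_k,f)$ whose ends are distinct children of $c$.  No
$c_i$ is a child of $c$, and hence $c_1=c_k=c$.  By \eqref{eq:turn}, $(b,c,f)$
is not a turn.  So $k\geq3$, and $c_2=c_{k-1}$ is the parent $d$ of $c$.  Both
$(b,c,d)$ and $(d,c,f)$ are turns, and Lemma~\ref{lem:edges}(i) shows that
every word of $\mu_c$ has its parent over $d$.

Let $(p_0,\ldots,p_{k+1})$ be a lift of this trace.  It lies on one branch of
$U$, on which $p_1,\ldots,p_k$ fill an interval.  The words $p_0$ and
$p_{k+1}$ are distinct, lie outside the interval, and are adjacent to it.  So
one is just above the interval and the other is just below.  If $p_0$ is
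above, then $p_1$ has its parent over $b$, while $p_k$ has the parent
$p_{k-1}$, over $d$.  The other case is symmetric.  Thus every lift satisfies
exactly one of two conditions: $p_1$ has its parent over $b$, or $p_k$ has its
parent over $f$.

Take $\nu$ as in \eqref{eq:trace}.  No word of $\mu_c$ has its parent over $b$
or $f$, so by \eqref{eq:parity} each condition holds for an even number of
members of $\nu$.  Hence $|\nu|$ is even.  But $|\nu|$ has the parity of
$|\mu_c|$, which is odd.
\end{proof}

\subsection{Proof of the adjacent preservation theorem}

\begin{thm}[Equirank preservation for the adjacent fragment]
\label{thm:adjacent}
Over all structures, and likewise over finite structures, an
$\AF^{\sharp}$-sentence $\varphi$ of finite rank $n$ is preserved under
homomorphisms if and only if it is equivalent to an equality-free
$\EP\AF$-sentence of rank at most $n$.
\end{thm}

\begin{proof}
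Let $\varphi$ be preserved under homomorphisms; we may assume $n\geq1$.  By
Theorem~\ref{thm:main} for $\FO$, there are finite structures
$\M_1,\ldots,\M_s$ such that $\B\in\K$ satisfies $\varphi$ exactly when
$\M_i\to\B$ for some $i$.  Choose them with $\sum_i|M_i|$ least.  Then there
are no homomorphisms between distinct members of the list.  Also, every
endomorphism of $\M_i$ is surjective, and hence is an automorphism.

Fix $\M=\M_i$ and form its companions for $\AF$.  Since $\M\to\X_0$,
Lemma~\ref{lem:translation} gives $\X_1\models\varphi$.  Thus
$\M_j\to\X_1\to\M$ for some $j$, the second map being the projection.  It
follows that $j=i$ and that the composite is an automorphism.  Precomposing
the first map with the inverse of this automorphism gives a section.

Root $\Gamma$ by Lemma~\ref{lem:rooting}, giving the roots depth $1$.  For $a$
of depth $m$, let $\eta_a$ be the conjunction of the formulas
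$\exists x_{m+1}\eta_b$, for the children $b$ of $a$, and of the facts whose
deepest entry is $a$, with each entry of depth $j$ replaced by $x_j$.  These
atoms are adjacent, because consecutive entries of a fact are equal or are
neighbours in $\Gamma$.  The conjunction of the sentences $\exists x_1\eta_a$
over all roots $a$ has rank at most $n$.  Since each fact lies on one branch,
its canonical structure is $\M$.  The disjunction of these sentences over all
$i$ is equivalent to $\varphi$.  The converse implication is immediate.
\end{proof}

\section{The size of fluted equivalents}\label{sec:size}

We return to the fluted fragment and show that the existential-positive
equivalent can be read off the given sentence.  We first replace a model by a
saturated forest, on which universal requirements survive the deletion of
nodes and facts.  We then keep at most one witness for each existential
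quantifier.

\subsection{Prunings}

A \emph{fluted counting sentence} is a finite sentence built from $\top$,
$\bot$ and the literals of $\FLe$ by binary $\wedge$ and $\vee$, the
\emph{existential} quantifiers $\exists^{\geq k}$, and their \emph{universal}
duals $\forall^{<k}$, for $k\geq1$.  Here $\forall^{<k}x\,\theta$ says that
$\theta$ fails for fewer than $k$ elements.  The case $k=1$ gives $\exists$
and $\forall$.  Negation has thus been pushed to the atoms, which costs only a
constant factor in size.  Let $|\varphi|$ be the number of nodes of the syntax
tree.

\begin{defi}[Pruning]
A \emph{pruning} of a fluted counting sentence $\varphi$ is obtained as
follows.
\begin{enumerate}
\item[(i)] Keep some occurrences of unnegated relational atoms.  Replace all
other literals, and $\bot$, by $\top$.
\item[(ii)] Replace every $\vee$ by $\wedge$ and every quantifier by
$\exists$.
\item[(iii)] If equality occurs in $\varphi$, optionally replace some
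subformulas $\exists x_{m+1}\theta$ with $m\geq1$ by
$\exists x_{m+1}(x_m=x_{m+1}\wedge\theta)$.
\end{enumerate}
\end{defi}

There are at most $2^{|\varphi|}$ prunings.  Each is a primitive-positive
fluted sentence of size at most $3|\varphi|$ and of the same rank as
$\varphi$.

For the rest of the construction, fix $\varphi$ and an integer $K\geq1$ at
least as large as all its thresholds.  Put $\Lg:=\FLe$ if equality occurs in
$\varphi$, and $\Lg:=\FL$ otherwise.

\subsection{Saturated forests}

A sequence of nodes of a rooted forest is \emph{descending} if each entry
after the first is a child of the preceding entry or, when $\Lg=\FLe$, is
equal to it.  Its \emph{shape} is the word that records these steps, with
$\dn$ for a child and $\stay$ for a repetition.  A descending sequence is
determined by its shape and its last node.  An \emph{$\Lg$-forest} is a finite
structure on a rooted forest in which the argument tuple of every fact is
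descending.  The canonical structure of a primitive-positive $\Lg$-sentence is
an $\Lg$-forest.

A \emph{pattern} is a pair $(R,\omega)$, where $\omega$ is a shape of length
one less than the arity of $R$.  Put $\mathbb T_0:=\varnothing$.  Let
$\mathbb T_{h+1}$ consist of the pairs $t=(P(t),S(t))$, where $P(t)$ is a set
of patterns and $S(t)$ is a downward-closed subset of $\mathbb T_h$.  Order
these pairs by inclusion in both components.  By induction, $\mathbb T_h$ is a
finite downward-closed subset of $\mathbb T_{h+1}$.  The members of
$\bigcup_h\mathbb T_h$ are called \emph{codes}.

For a node $v$ of an $\Lg$-forest $\F$, define $\code(v)$ from the leaves
upwards.  Its first component is the set of patterns $(R,\omega)$ such that
some tuple in $R^{\F}$ has shape $\omega$ and ends at $v$.  Its second
component is the downward closure of the set of codes of the children of $v$.
Let $G(\F)$ be the downward closure of the set of codes of all nodes.  This
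set is finite, and $S(t)\subseteq G(\F)$ for each $t\in G(\F)$.

\begin{defi}[Saturation]
The $\Lg$-forest $\F^*$ has $K+1$ roots labelled $t$ for each $t\in G(\F)$.  A
node labelled $t$ has $K$ children labelled $s$ for each $s\in S(t)$.  A
descending sequence of shape $\omega$ whose last node is labelled $t$ belongs
to $R^{\F^*}$ exactly when $(R,\omega)\in P(t)$.
\end{defi}

\begin{lem}\label{lem:saturation}
We have $\F\to\F^*$ and $\F^*\to\F$.
\end{lem}

\begin{proof}
Define both maps from the roots downwards, sending children to children.  The
first sends $v$ to a node labelled $\code(v)$.  The second sends a node
labelled $t$ to a node $v$ with $t\leq\code(v)$.  It can be continued because
each $s\in S(t)\subseteq S(\code(v))$ lies below the code of a child of $v$.
Both maps preserve shapes, and so they preserve facts.
\end{proof}

Let $G=G(\F)$.  The \emph{state} of a non-empty tuple in $\F^*$ is
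$(t,\omega)$, where $t$ is the label of its last entry and $\omega$ is the
shape of its longest descending suffix.  The state determines the atoms.  The
suffix atom with symbol $R$ is true exactly when $(R,\omega')\in P(t)$ for
some suffix $\omega'$ of $\omega$.  The equality atom is true exactly when
$\omega$ ends in $\stay$.  Appending an element changes the state by one of
the following moves:
\begin{itemize}
\item a \emph{reset} to $(s,\epsilon)$, for $s\in G$, realised by at least $K$
elements;
\item a \emph{child move} to $(s,\omega\dn)$, for $s\in S(t)$, realised by $K$
elements;
\item if $\Lg=\FLe$, the \emph{stay move} to $(t,\omega\stay)$, realised by
exactly one element.
\end{itemize}
From the empty tuple there are only resets.

Accordingly, for subformulas $\theta$ of $\varphi$ of positive level, we
define $G\models\theta[t,\omega]$ for all $t\in G$ and all shapes $\omega$.
Literals are evaluated as above and connectives as usual.  For a quantifier
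with threshold $k$, call all resets and child moves \emph{relevant}, and call
the stay move relevant if $k=1$.  Then $\exists^{\geq k}x\,\eta$ holds if
$\eta$ holds after some relevant move, and $\forall^{<k}x\,\eta$ holds if
$\eta$ holds after every relevant move.  At level $0$ we use the same clauses
with resets only.  Since $k\leq K$, induction on formulas shows that these
clauses compute truth in $\F^*$.  In particular,
\begin{equation}\label{eq:states}
   \F^*\models\varphi\quad\Longleftrightarrow\quad G(\F)\models\varphi .
\end{equation}

\subsection{The marking lemma}

\begin{lem}[Marking lemma]\label{lem:marking}
Let $\varphi$ have $e$ occurrences of existential quantifiers, and let $\F$ be
an $\Lg$-forest with $\F^*\models\varphi$.  There are an $\Lg$-forest $\C$
with at most $\max(1,e)$ nodes and a pruning $\rho$ of $\varphi$ such that
$\C\to\F$, $\C^*\models\varphi$, and the models of $\rho$ are exactly the
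structures $\B$ with $\C\to\B$.
\end{lem}

\begin{proof}
Put $G:=G(\F)$.  Call an occurrence of a subformula $\exists^{\geq k}x\,\eta$
\emph{global} if $G\models\eta[s,\epsilon]$ for some $s\in G$.

\paragraph{Construction.}
We traverse the syntax tree from the top, creating the nodes $v$ of $\C$
together with codes $t_v\in G$.  Some occurrences $\theta$ of positive level
receive a \emph{mark} $(v,\omega)$.  We maintain that
$G\models\theta[t_v,\omega]$ and that $\C$ has a descending sequence of shape
$\omega$ ending at $v$.

Every global occurrence $\exists^{\geq k}x\,\eta$, whether marked or not,
creates a root $v$.  We choose $t_v$ with $G\models\eta[t_v,\epsilon]$ and
mark $\eta$ by $(v,\epsilon)$.  Any other occurrence acts only if it is
marked, say by $(v,\omega)$, and then as follows.
\begin{itemize}
\item A conjunction passes its mark to both conjuncts.  A disjunction passes
it to one disjunct that is true at $(t_v,\omega)$.
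\item A non-global $\exists^{\geq k}x\,\eta$ is witnessed by a child move or
by a relevant stay move; choose one.  For a child move to $(s,\omega\dn)$,
create a child $v'$ of $v$ with $t_{v'}:=s$, and mark $\eta$ by
$(v',\omega\dn)$.  For the stay move, mark $\eta$ by $(v,\omega\stay)$.
\item An occurrence $\forall^{<k}x\,\eta$ marks $\eta$ by $(v,\omega\stay)$ if
there is a relevant stay move, and otherwise does nothing.
\item An unnegated atom with an $r$-ary symbol $R\in\sigma$ is true at
$(t_v,\omega)$, so $|\omega|\geq r-1$.  It adds to $R^{\C}$ the last $r$
entries of the descending sequence of shape $\omega$ that ends at $v$.
\end{itemize}
If no node is created, let $\C$ be one node $v$ with no facts, and take any
$t_v\in G$.  Each occurrence receives at most one mark, and each existential
occurrence creates at most one node.  This gives the bound on $|C|$.

Below, $\code(v)$ is computed in $\C$.  The patterns of the facts ending at
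$v$ lie in $P(t_v)$, and each child $v'$ of $v$ has $t_{v'}\in S(t_v)$.  Since
$S(t_v)$ is downward closed, induction from the leaves gives
\begin{equation}\label{eq:below}
   \code(v)\leq t_v .
\end{equation}
Hence $H:=G(\C)$ is a subset of $G$, and $\C^*$ is a substructure of $\F^*$.
Lemma~\ref{lem:saturation} now gives $\C\to\C^*\to\F^*\to\F$.

\paragraph{Truth.}
We prove two assertions by simultaneous induction on the occurrence $\theta$
of positive level.
\begin{enumerate}
\item[(a)] If $t\in H$ and $G\models\theta[t,\omega]$, then
$H\models\theta[t,\omega]$.
\item[(b)] If $\theta$ has the mark $(v,\omega)$, then
$H\models\theta[\code(v),\omega]$.
\end{enumerate}
For literals, (a) is trivial.  Assertion (b) holds for unnegated relational
atoms by construction, for negated ones by \eqref{eq:below}, and for equality
literals because they depend only on $\omega$.  Truth constants and
connectives are immediate.

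Let $\theta=\exists^{\geq k}x\,\eta$.  If $\theta$ is global, with root $v$,
then (b) for $\eta$ gives $H\models\eta[\code(v),\epsilon]$.  So $\theta$ is
true in $H$ at every state, and both assertions follow.  If $\theta$ is not
global, any witness in $G$ is a child move or the stay move.  From a state
with $t\in H$, that move is also available in $H$, so (a) follows from (a) for
$\eta$.  Assertion (b) follows from (b) for $\eta$, since
$\code(v')\in S(\code(v))$ for every child $v'$ of $v$.

Let $\theta=\forall^{<k}x\,\eta$.  Every move in $H$ is a move in $G$, which
gives (a).  For (b), by \eqref{eq:below}, each state reached in $H$ from
$(\code(v),\omega)$ by a reset or a child move is reached in $G$ from
$(t_v,\omega)$ by a move of the same kind.  So $\eta$ holds there in $G$, and
by (a) it holds in $H$.  A relevant stay move is covered by (b) for $\eta$.

At level $0$, an existential occurrence that is true in $G$ is global, and so
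is true in $H$.  A universal occurrence that is true in $G$ is true in $H$ by
(a).  Since $\varphi$ is a positive combination of such occurrences and truth
constants, \eqref{eq:states} gives $\C^*\models\varphi$.

\paragraph{The pruning.}
Obtain $\rho$ by keeping the marked unnegated relational atoms, and inserting
an equality at each quantifier whose scope was marked through a stay move.
Say that a quantifier \emph{names} $v$ if its scope has a mark $(v,\omega)$.
By construction, the $|\omega|+1$ innermost quantifiers enclosing an
occurrence with mark $(v,\omega)$ name, in order, the descending sequence of
shape $\omega$ ending at $v$.  Hence the inserted equalities identify exactly
the quantifiers that name the same node, and the kept atoms give exactly the
facts of $\C$.  The remaining quantifiers bind no variable of any atom of
$\rho$.  Thus $\C_\rho$ and $\C$ differ only by elements that occur in no
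fact, and they map to the same structures.
\end{proof}

\subsection{The pruning theorem and lower bounds}

\begin{thm}[Pruning theorem]\label{thm:pruning}
Let $\varphi$ be a fluted counting sentence with $e$ occurrences of
existential quantifiers, and suppose that $\varphi$ is preserved under
homomorphisms.  The following hold over all structures, and likewise over
finite structures.
\begin{enumerate}
\item[(i)] $\varphi$ is equivalent to the disjunction of those of its prunings
that entail it.
\item[(ii)] Every model of $\varphi$ receives a homomorphism from a model of
$\varphi$ with at most $\max(1,e)$ elements.
\item[(iii)] An existential-positive fluted equivalent of size
$2^{O(|\varphi|)}$ and rank at most $\qr(\varphi)$ can be computed in
polynomial working space.  It is equality-free if $\varphi$ is.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\A\in\K$ satisfy $\varphi$.  By Theorem~\ref{thm:main}, $\A$ satisfies a
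primitive-positive $\Lg$-sentence that entails $\varphi$.  Its canonical
structure is an $\Lg$-forest $\F$ with $\F\models\varphi$ and $\F\to\A$.
Lemma~\ref{lem:saturation} gives $\F^*\models\varphi$.  Take $\C$ and $\rho$
from Lemma~\ref{lem:marking}.  Since $\C^*\models\varphi$ and $\C^*\to\C$, we
have $\C\models\varphi$.  Together with $\C\to\F\to\A$, this proves (ii).  It
also shows that $\A\models\rho$ and that $\rho$ entails $\varphi$, which
proves (i).

For (iii), a pruning $\rho$ entails $\varphi$ if and only if
$\C_\rho\models\varphi$.  The structure $\C_\rho$ has at most $|\varphi|$
elements, so this can be tested in polynomial space.  Enumerate the prunings
and output the disjunction of those that pass.
\end{proof}

\begin{prop}[Lower bounds]\label{prop:lower}
For equality-free fluted sentences of rank one over varying unary signatures,
the following hold.
\begin{enumerate}
\item[(i)] The bound in Theorem~\ref{thm:pruning}(ii) is attained for every
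$e\geq1$.
\item[(ii)] An equivalent disjunction of primitive-positive sentences may need
$2^{\Omega(|\varphi|)}$ disjuncts.
\item[(iii)] There is no quasi-polynomial bound on the size of the shortest
existential-positive equivalent of a homomorphism-preserved sentence.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varphi:=\bigwedge_{i\leq e}\exists x_1(P_i(x_1)\vee Q_i(x_1))$.
Consider its $2^e$ models on $\{1,\ldots,e\}$ in which each $i$ satisfies
exactly one predicate, either $P_i$ or $Q_i$.  A model of $\varphi$ that maps
to one of these must map onto it, which proves (i).  The direct product of two
different such models falsifies $\varphi$.  Primitive-positive sentences are
preserved under products, so no disjunct can hold in two of them.  This proves
(ii).

For (iii), G\"o\"os, Kamath, Robere, and Sokolov~\cite{GKRS2019} give a family
of monotone Boolean functions $f$ in $\mathrm{NC}^2$ whose monotone circuits
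have size $2^{N^{\Omega(1)}}$, where $N$ is the number of variables.  Write
$f$ as a formula of size $2^{O(\log^2N)}$.  The sentence
$\exists x_1f(P_1(x_1),\ldots,P_N(x_1))$ is preserved under homomorphisms.  On
one-element structures, any existential-positive equivalent reduces to a
monotone formula for $f$.  Its size is therefore $2^{N^{\Omega(1)}}$, which is
not quasi-polynomial in $2^{O(\log^2N)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Equality, unary generalised quantifiers and infinitary connectives define no
new homomorphism-closed classes at any finite rank of first-order logic or of
the adjacent fragment.  In the fluted fragment the same holds for the
quantifiers and connectives, while equality contributes only its
existential-positive uses.  For fluted sentences with threshold counting, the
equivalent is a disjunction of prunings.  The resulting bound on minimal
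models is exact, and the bound on the number of disjuncts is optimal up to a
constant factor in the exponent.

Three questions are not settled here.  For existential-positive fluted
sentences of unrestricted form, a gap remains between the exponential upper
bound and the lower bound of Proposition~\ref{prop:lower}(iii).  We have no
elementary size bound for the adjacent fragment.  Finally,
Theorem~\ref{thm:main} for $\FO$ controls the rank but, unlike Rossman's
theorem for ordinary quantifiers, does not keep track of the reuse of
variables.

\end{document}
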